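\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,amscd}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathsf{C}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Ind}{\mathsf{Ind}}
\newcommand{\Pro}{\mathsf{Pro}}
\newcommand{\Tate}{\mathsf{Tate}}
\newcommand{\elTate}{\mathsf{Tate}^{el}}
\newcommand{\fl}{\mathsf{fl}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\fcolim}{\mathop{\text{``}\varinjlim\text{''}}}
\newcommand{\flim}{\mathop{\text{``}\varprojlim\text{''}}}
\DeclareMathOperator{\Index}{\mathsf{Index}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\pr}{pr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
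\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{warning}[theorem]{Warning}

\begin{document}
\title[Contou-Carr\`ere reciprocity via additivity]{Contou-Carr\`ere Reciprocity in Higher Dimensions\\ via Additivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the reciprocity law of Braunling, Groechenig and Wolfson for higher Contou-Carr\`ere symbols. It covers all dimensions, singular flags, and coefficients in any algebra over the ground field. The Tate objects defining the local symbols assemble into one object, which is built from a discrete piece and a compact piece. Reciprocity then follows from additivity in $K$-theory and the Eilenberg swindle. The proof needs neither derived completions nor a description of the symbol by boundary maps on schemes.
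\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field and $A$ a commutative $k$-algebra. Contou-Carr\`ere \cite{CC} attached a unit $(f,g)$ of $A$ to any two units $f,g$ of $A((t))$. Over a field this is the tame symbol, and over rings with nilpotents it also records residues. Braunling, Groechenig and Wolfson \cite{BGW} defined a symbol $(f_0,\dots,f_n)_\xi$ at every saturated flag $\xi$ of an $n$-dimensional variety, and proved a reciprocity law for it. The purpose of this article is to give a simpler proof of that law. The statement is Theorem \ref{thm:intro}. Sections \ref{sec:K} and \ref{sec:symbol} define the symbol, and \S\ref{sec:rec} contains the proof.

\subsection{Earlier proofs}

Tate \cite{Tate} derived the residue theorem on a proper curve from the position of the rational functions inside the ad\`eles. His method was carried over to the tame symbol by Arbarello--De Concini--Kac \cite{ADK}, and to the Contou-Carr\`ere symbol by Anderson--Pablos Romo \cite{AP} and Beilinson--Bloch--Esnault \cite{BBE}. In higher dimensions the case $A=k$ is due to Parshin and Kato, see \cite{Kato}. Osipov--Zhu \cite{OZ1,OZ2} treated surfaces, with $A$ Artinian, using categorical central extensions and adelic complexes.

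The general proof in \cite{BGW} has three parts. The symbol, which is defined through Tate objects, is first rewritten as a composite of boundary maps. Next, the adelic rings are described by completions of stable $\infty$-categories; as $A$ need not be Noetherian, this involves derived completion and weak proregularity. Finally, following Gillet, two consecutive maps of a localization sequence are located inside the composite. Musicantov--Yom Din \cite{MY} independently gave a short argument of this last kind. They define the symbol by boundary maps, and they treat rational functions with Artinian coefficients.

\subsection{The reciprocity law}\label{sub:statement}

Let $X$ be a $k$-scheme of finite type and dimension $n$. Fix $0\le i<n$ and an \emph{almost saturated flag}
\[
\zeta=(Z_0\subset\cdots\subset Z_{i-1}\subset Z_{i+1}\subset\cdots\subset Z_n)
\]
of integral closed subschemes with $\dim Z_j=j$. If $i=0$, assume that $Z_1$ is proper over $k$. The letter $Z$ will always range over the integral closed subschemes of dimension $i$ which complete $\zeta$ to a saturated flag $\xi_Z$.\footnote{There is no law for $i=n$, since an integral $X$ then offers only one $Z$.} Every flag has a ring of ad\`eles with coefficients in $A$, and there are homomorphisms $A_{X,\zeta}\to A_{X,\xi_Z}$ (\S\ref{sub:flags}).

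\begin{theorem}[{\cite[Theorems 1.4 and 7.4]{BGW}}]\label{thm:intro}
Let $f_0,\dots,f_n\in A_{X,\zeta}^\times$. Then $(f_0,\dots,f_n)_{\xi_Z}=1$ for all but finitely many $Z$, and
\[
\prod_Z(f_0,\dots,f_n)_{\xi_Z}=1 .
\]
\end{theorem}

See Theorem \ref{thm:main}, which proves the same for every class in the $K$-theory of $A_{X,\zeta}$.

\subsection{The approach through additivity}

On a proper curve, the sequence $k(X)\hookrightarrow\mathbb{A}_X\twoheadrightarrow\mathbb{A}_X/k(X)$ respects multiplication by rational functions. Its first term is discrete and its last term is linearly compact. Both kinds of spaces have trivial $K$-theory, so the action of $k(X)$ on $\mathbb{A}_X$ is trivial in $K$-theory. This form of Tate's argument is the one used by Clausen for global fields \cite[Introduction]{Clausen}; he credits the double Eilenberg swindle to Lurie.

Now let $x$ be a point of a smooth surface. The ad\`eles around $x$ are assembled from the modules $N=\Oo(D)_x/\Oo(D')_x$, where $D'\le D$ are divisors. Each $N$ lives on a thickened curve through $x$, and contributes the space of Laurent series along the branches of that curve. This space has a \emph{canonical} compact open subspace, the completion of $N$. So there is again an equivariant exact sequence with one compact and one discrete end, this time in the inner of two Tate directions. The arguments of Osipov--Zhu for surfaces \cite{OZ1,OZ2} are the closest precedent for this step.

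What we add is a way to run these two arguments inside an arbitrary flag and over an arbitrary $A$. We write both sequences as sequences of exact functors on modules over the local rings of $X$. The remaining members of the flag then only transport the sequences, and the completed coefficient rings act on everything by functoriality (Lemma \ref{lem:step}). All the geometry takes place on the Noetherian scheme $X$, and we never form a category of sheaves on a completion of $X\times_k\Spec A$. None of the three parts of the original proof is needed, and we use only definitions from \cite{BGW}. Appendix \ref{app}, on which the proof does not depend, recovers the boundary map formula for iterated Laurent series.

\section{K-theory}\label{sec:K}

All rings of coefficients are commutative. We write $P_f(B)$ for the finitely generated projective modules over a ring $B$, and $\fl(R)$ for the modules of finite length over a local ring $R$.

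\subsection{Tate categories}\label{sub:tate}

Let $\C$ be an exact category. The category $\Ind^a(\C)$ consists of the formal colimits of directed diagrams of admissible monomorphisms, and $\Pro^a(\C)$ is defined dually.\footnote{Diagrams are bounded by a fixed infinite cardinal $\kappa\ge|k|$. Enlarging $\kappa$ does not change any symbol.} The category $\elTate(\C)$ consists of those $V\in\Ind^a\Pro^a(\C)$ which admit an exact sequence $L\hookrightarrow V\twoheadrightarrow V/L$ with $L\in\Pro^a(\C)$ and $V/L\in\Ind^a(\C)$. We denote the idempotent completions of these three categories by $\Ind(\C)$, $\Pro(\C)$ and $\Tate(\C)$. We abbreviate the iterate $\Tate^j(P_f(A))$ to $\Tate^j(A)$.

We use the following from \cite[\S\S3--5]{BGWTate}. These are exact categories, and termwise exact sequences of admissible diagrams are exact in them. Exact functors and natural transformations extend to them termwise, compatibly with the inclusions of $\Ind(\C)$ and $\Pro(\C)$ in $\Tate(\C)$. In particular, $T\mapsto\Tate(T)$ preserves short exact sequences of exact functors.

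\subsection{Four properties of $K$-theory}

Let $K_m$ denote the non-connective $K$-groups of exact categories \cite{Sch2}. They are invariant under idempotent completion. For $m\ge1$, which is all that Theorem \ref{thm:intro} requires, they are Quillen's groups.

\begin{itemize}
\item[(K1)] If $T'\hookrightarrow T\twoheadrightarrow T''$ is an exact sequence of exact functors, then $T_*=T'_*+T''_*$ \cite[\S3]{Quillen}, \cite{Sch2}.
\item[(K2)] Let $\bigoplus_{s}\C$ be the category of families of objects of $\C$, indexed by a set, with almost all members zero. Then $K_m(\bigoplus_s\C)=\bigoplus_sK_m(\C)$, because $K_m$ commutes with finite products and filtered colimits \cite[\S2]{Quillen}, \cite{Sch2}.
\item[(K3)] $K_m(\Ind(\C))=0=K_m(\Pro(\C))$. Indeed, the sum, respectively product, of countably many copies of an object is an exact functor $\Phi$ with $\Phi\cong\mathrm{id}\oplus\Phi$, and (K1) applies.
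\item[(K4)] For idempotent complete $\C$ there is a map $\Index\colon K_m(\Tate(\C))\to K_{m-1}(\C)$, and $\Index\circ\Tate(\phi)_*=\phi_*\circ\Index$ for every exact functor $\phi$ between such categories.
\end{itemize}

The map in (K4) is $\Index=-\partial\circ q_*$; see \cite{Saito,BGWIndex} and \cite[\S6.1]{BGW}. Here $q\colon\elTate(\C)\to\Ind^a(\C)/\C$ sends $V$ to $V/L$, and $\partial$ is the boundary map of Schlichting's localization sequence for $\C\subset\Ind^a(\C)$ \cite{Sch1}. Both $q$ and $\partial$ commute with exact functors, which gives (K4). The proof of reciprocity uses nothing else about $\Index$.

\section{The CC symbol via lattices}\label{sec:symbol}

In this section we define the symbol one member of the flag at a time, and record how each step behaves.

\subsection{Flags and their rings}\label{sub:flags}

For a prime $\pp$ of a Noetherian ring $R$ and an $R$-algebra $B$, put
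\[
B\langle\pp\rangle=\varprojlim_r\, B\otimes_R R_\pp/\pp^rR_\pp .
\]
A \emph{flag} is a chain of integral closed subschemes $Z_j\subset X$ with $\dim Z_j=j$, indexed by a non-empty subset of $\{0,\dots,n\}$. It is \emph{saturated} if all indices occur. Let $(\Oo_j,\mf_j)$ be the local ring of $X$ at the generic point of $Z_j$. For $l>j$ we identify $Z_l$ with its prime ideal $\pp\subset\Oo_j$. Then $(\Oo_j)_\pp=\Oo_l$ and $\dim\Oo_j/\pp=l-j$.

\begin{definition}\label{def:ring}
Let $\xi$ be a flag. For its smallest index $j$ put $B_j=\varprojlim_rA\otimes_k\Oo_j/\mf_j^r$. For successive indices $j<l$ of $\xi$ put $B_l=B_j\langle Z_l\rangle$. The last of these rings is denoted by $A_{X,\xi}$.
\end{definition}

These are Beilinson's ad\`eles \cite{Bei} with coefficients in $A$. Since $B\langle\pp\rangle$ is functorial in $B$, inserting a member into a flag induces a homomorphism of these rings.

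\begin{example}\label{ex:std}
The flag $Z_j=\{t_{j+1}=\dots=t_n=0\}$ in $\mathbb{A}^n_k$ gives $A((t_1))\cdots((t_n))$. If $X$ is integral, the flag with the single member $X$ gives $A\otimes_kk(X)$.
\end{example}

\begin{rmk}\label{rmk:ring}
In \cite[\S7]{BGW} the functions $f_j$ are taken from a ring $A_\zeta(X)$, built as follows. Starting from $X\times_k\Spec A$, one completes along $Z_j$ and removes $Z_j$, for $j=0,\dots,n-1$ in turn. At step $i$ one only removes a finite union of the $Z$. One then takes global functions, and the colimit over these unions.

The spectrum of $B_j\otimes\Oo_l/\mf_l^r$ lies over the generic point of $Z_l$, so it avoids everything removed before step $l$. By induction it therefore maps to the $r$-th infinitesimal neighbourhood of $Z_l$ in that construction. Passing to the limit at each step gives a homomorphism $A_\zeta(X)\to A_{X,\zeta}$, through which the maps to the rings $A_{X,\xi_Z}$ factor. Thus Theorem \ref{thm:intro} includes the statement for $A_\zeta(X)$.
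\end{rmk}

\begin{warning}
The localization at step $i$ in \cite[Definition 7.2]{BGW} has to be read as the removal just described, as it is in the proof in \cite[\S7.2]{BGW}. One cannot invert all non-zero-divisors of the completed ring. For example, take the elements $2$, $u$ and $v+1-e^u$ of the fraction field of $\mathbb{Q}[[u,v]]$. Their tame symbol is $2^{\pm1}$ along $u=0$, and is $1$ along every other algebraic curve through the origin.
\end{warning}

\subsection{From lattices to Tate objects}

The construction in this subsection is standard, compare \cite[\S7]{BGWTate} and \cite{BGWRel}. Let $\E$ be an extension-closed full subcategory of a category of modules or sheaves. Let $\Lambda$ be a non-empty family of subobjects of a module or sheaf $M$, directed upwards and downwards, such that $F/G\in\E$ whenever $G\subset F$ are in $\Lambda$. Put
\[
\tau(M,\Lambda)=\fcolim_{F\in\Lambda}\ \flim_{G\in\Lambda,\ G\subset F}F/G .
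\]
Any $F_0\in\Lambda$ gives a termwise exact sequence
\begin{equation}\label{eq:lattice}
\flim_{G\subset F_0}F_0/G\ \hookrightarrow\ \tau(M,\Lambda)\ \twoheadrightarrow\ \fcolim_{F\supset F_0}F/F_0 ,
\end{equation}
so $\tau(M,\Lambda)\in\elTate(\E)$. A map $\varphi\colon M\to M'$ induces $\tau(M,\Lambda)\to\tau(M',\Lambda')$ provided that every $\varphi(F)$ lies in a member of $\Lambda'$, and every member of $\Lambda'$ contains some $\varphi(G)$. In particular, two families in $M$ which are mutually cofinal in both directions give the same object. We call such families \emph{equivalent}.

Let $R$ be a local ring of $X$, let $\pp\subset R$ be a prime, and put $S=R\setminus\pp$. A \emph{lattice} in $M\in\fl(R_\pp)$ is a finitely generated $R$-submodule $F$ with $F_\pp=M$. Clearing denominators shows that any two lattices $F,G$ satisfy
\begin{equation}\label{eq:scale}
sF\subset G\subset s^{-1}F\qquad\text{for some }s\in S.
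\end{equation}

\begin{lemma}\label{lem:tau}
Suppose that certain lattices are designated as \emph{good}, in such a way that:
\begin{itemize}
\item[(a)] if $F$ is good and $s\in S$, then $sF$ and $s^{-1}F$ are good;
\item[(b)] if $G\subset F$ are good, then $F/G\in\E$;
\item[(c)] every exact sequence $M'\hookrightarrow M\twoheadrightarrow M''$ in $\fl(R_\pp)$ contains an exact sequence $F'\hookrightarrow F\twoheadrightarrow F''$ of good lattices.
\end{itemize}
Then the good lattices define an exact functor $\tau\colon\fl(R_\pp)\to\elTate(\E)$.
\end{lemma}

\begin{proof}
Good lattices exist by (c), and they are directed both ways by (a) and \eqref{eq:scale}. Given $\varphi\colon M\to M'$ and good lattices $F,F'$, apply \eqref{eq:scale} to $F'$ and $F'+\varphi(F)$. This gives $s$ with $\varphi(F)\subset s^{-1}F'$ and $\varphi(sF)\subset F'$, so $\tau$ is a functor. For lattices as in (c), the sequences
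\[
s^{-1}F'/tF'\hookrightarrow s^{-1}F/tF\twoheadrightarrow s^{-1}F''/tF''\qquad(s,t\in S)
\]
are exact. With $S$ ordered by divisibility, they present $\tau(M')\to\tau(M)\to\tau(M'')$ by \eqref{eq:scale}.
\end{proof}

When $\dim R/\pp=1$ we always take all lattices to be good, and $\E=\fl(R)$. For (c), choose any $F$, intersect it with $M'$, and project it to $M''$.

\subsection{Functors with coefficients}

\begin{definition}
Let $B$ be an $R$-algebra and $\E$ an exact category of $R$-modules. A \emph{$B$-functor} is an exact functor $T\colon\E\to\C$, with $\C$ idempotent complete, together with a ring homomorphism $B\to\End(T)$ under which $r\in R$ acts on $T(N)$ as $T(r\cdot\mathrm{id}_N)$. Morphisms of $B$-functors are natural transformations commuting with $B$.
\end{definition}

The next lemma is our substitute for derived completion.

\begin{lemma}\label{lem:step}
In the situation of Lemma \ref{lem:tau}, let $T\colon\E\to\C$ be a $B$-functor. Then
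\[
T_\pp=\Tate(T)\circ\tau\colon\fl(R_\pp)\to\Tate(\C)
\]
is a $B\langle\pp\rangle$-functor, and the action is determined by those of $B$ and $R_\pp$. The operation $T\mapsto T_\pp$ preserves short exact sequences, and $(\phi T)_\pp=\Tate(\phi)T_\pp$ for exact functors $\phi$.
\end{lemma}

\begin{proof}
The ring $B$ acts on $\Tate(T)$ by natural transformations, and $R_\pp$ acts on $T_\pp(M)$ through its action on $M$. The two actions commute by naturality. They agree on $R$, because $r\in R$ preserves every lattice and acts on $\tau(M)$ termwise. So $B\otimes_RR_\pp$ acts. Some power of $\pp$ kills $M$, and hence $T_\pp(M)$, so the action extends to the completion. The last two assertions follow from \S\ref{sub:tate}.
\end{proof}

Fix a flag $Z_j\subset Z_{j+1}\subset\dots\subset Z_n$ without gaps, and let $T\colon\fl(\Oo_j)\to\C$ be a $B$-functor. Put $B^+=B\langle Z_{j+1}\rangle\cdots\langle Z_n\rangle$. Applying Lemma \ref{lem:step} $n-j$ times gives a $B^+$-functor on $\fl(\Oo_n)$. The ring $\Oo_n$ is Artinian, so we may evaluate this functor on $\Oo_n$. The result is an object of $\Tate^{n-j}(\C)$ with an action of $B^+$, or equivalently an exact functor $V_T\colon P_f(B^+)\to\Tate^{n-j}(\C)$. We set
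\[
\sigma(T)=\Index^{n-j}\circ(V_T)_*\colon K_m(B^+)\to K_{m-n+j}(\C).
\]

\begin{lemma}\label{lem:sigma}
The maps $\sigma(T)$ have the following properties.
\begin{itemize}
\item[(a)] $\sigma(\phi T)=\phi_*\circ\sigma(T)$ for every exact functor $\phi$ from $\C$ to an idempotent complete category.
\item[(b)] $\sigma(T)=\sigma(T')+\sigma(T'')$ for every exact sequence $T'\hookrightarrow T\twoheadrightarrow T''$ of $B$-functors.
\item[(c)] $\sigma(T)=\Index\circ\,\sigma(T_{Z_{j+1}})$ if $j<n$.
\item[(d)] Restricting the action along a map of $\Oo_j$-algebras $B'\to B$ precomposes $\sigma(T)$ with the map $K_m(B'^+)\to K_m(B^+)$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:step} we have $V_{\phi T}=\Tate^{n-j}(\phi)V_T$, and $V_{T'}\hookrightarrow V_T\twoheadrightarrow V_{T''}$ is exact. So (a) follows from (K4), and (b) from (K1). Parts (c) and (d) hold by construction.
\end{proof}

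\subsection{The higher Contou-Carr\`ere symbol}

Let $\xi$ be a saturated flag. Define $B_j$-functors $T^\xi_j\colon\fl(\Oo_j)\to\Tate^j(A)$ by
\[
T_0^\xi(N)=A\otimes_kN,\qquad T_j^\xi=(T^\xi_{j-1})_{Z_j}.
\]
The functor $T_j^\xi$ depends only on $Z_0,\dots,Z_j$. Put $\sigma_\xi=\sigma(T_0^\xi)\colon K_m(A_{X,\xi})\to K_{m-n}(A)$. By Lemma \ref{lem:sigma}(c),
\begin{equation}\label{eq:any}
\sigma_\xi=\Index^j\circ\,\sigma(T^\xi_j)\qquad\text{for }0\le j\le n.
\end{equation}

Units $f_0,\dots,f_n$ of a ring $B$ define a map from the $(n+1)$-torus to the $K$-theory space of $B$. Let $\{f_0,\dots,f_n\}\in K_{n+1}(B)$ be the image of the top stable cell of the torus. This class is called the higher commutator in \cite[\S4]{BGW}. We only need that it is natural in $B$.

\begin{definition}\label{def:CC}
The \emph{Contou-Carr\`ere symbol} of $f_0,\dots,f_n\in A_{X,\xi}^\times$ is
\[
(f_0,\dots,f_n)_\xi=\det\big(\sigma_\xi\{f_0,\dots,f_n\}\big)^{(-1)^n}\in A^\times .
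\]
\end{definition}

This is the definition of \cite[\S5.3]{BGW}. Indeed, $T_n^\xi(\Oo_n)$ is Beilinson's recursive formula for the ad\`eles along $\xi$, with all limits kept formal and with $A\otimes_k-$ applied to the innermost terms. That is the $n$-Tate object $\underline{A}_{X,\xi}$ used there. Evaluating its limits gives the ring $A_{X,\xi}$, acting on itself by multiplication.\footnote{By induction, $T_j^\xi(M)$ evaluates to $B_j\otimes_{\Oo_j}M$, and this is exact in $M$. For the step, the functor $F\mapsto\varprojlim_rB_j\otimes F/\mf_j^rF$ on finitely generated $\Oo_j$-modules is exact by Artin--Rees, and takes $\Oo_j$ to $B_j$. So it equals $B_j\otimes F$. Now take the colimit over all lattices $F$.}

\section{Reciprocity}\label{sec:rec}

Let $X$, $\zeta$ and $i$ be as in \S\ref{sub:statement}.

\begin{theorem}\label{thm:main}
Let $\alpha\in K_m(A_{X,\zeta})$, and let $\alpha_Z$ be its image in $K_m(A_{X,\xi_Z})$. Then $\sigma_{\xi_Z}(\alpha_Z)=0$ for all but finitely many $Z$, and
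\[
\sum_Z\sigma_{\xi_Z}(\alpha_Z)=0\qquad\text{in }K_{m-n}(A).
\]
\end{theorem}

From now on the rings $B_j$ are those of the flag $\zeta$. We put $B=B_{i+1}$, so that $B^+=A_{X,\zeta}$, and we put $\D=\Tate^i(A)$. Each $T_{i+1}^{\xi_Z}\colon\fl(\Oo_{i+1})\to\Tate(\D)$ is a $B$-functor by restriction. Let $\pr_Z$ and $\Sigma$ be the projections and the direct sum functor $\bigoplus_Z\D\to\D$.

\begin{definition}
A \emph{global functor} is a $B$-functor $U\colon\fl(\Oo_{i+1})\to\Tate(\bigoplus_Z\D)$ such that
\begin{itemize}
\item[(G1)] $\Tate(\pr_Z)U\cong T_{i+1}^{\xi_Z}$ as $B$-functors, for every $Z$;
\item[(G2)] $\Index\circ\,\sigma(\Tate(\Sigma)U)=0$.
\end{itemize}
\end{definition}

We construct a global functor in the next two subsections, and deduce the theorem in \S\ref{sub:proof}.

\subsection{Reciprocity along a curve}

\begin{proposition}\label{prop:weil}
A global functor exists if $i=0$.
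\end{proposition}

\begin{proof}
Here the $Z$ are the closed points $x$ of the proper curve $Z_1$, and $B$ is the completion of $A\otimes_k\Oo_1$. Regard $M\in\fl(\Oo_1)$ as a quasi-coherent sheaf on $X$, constant on $Z_1$ and zero elsewhere. A \emph{global lattice} is a coherent subsheaf $F\subset M$ with stalk $M$ at the generic point of $Z_1$. Its stalks $F_x$ are lattices over $\Oo_{X,x}$. Two global lattices agree at almost all $x$, and finitely many stalks of a global lattice can be replaced by arbitrary lattices.

Let $S$ be the monoid of families $(s_x)$, where $s_x\in\Oo_{X,x}$ does not vanish identically on $Z_1$ and almost all $s_x$ are $1$. Define $s^{\pm1}F$ stalk by stalk. Then \eqref{eq:scale} and the proof of Lemma \ref{lem:tau} apply unchanged. They give an exact functor $\tau\colon\fl(\Oo_1)\to\elTate(\E)$, where $\E$ consists of the coherent sheaves with finite support in $Z_1$. Put
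\[
W\colon\E\to\textstyle\bigoplus_xP_f(A),\quad W(N)=(A\otimes_kN_x)_x,\qquad U=\Tate(W)\circ\tau .
\]
The actions of $A$ and $\Oo_1$ make $U$ a $B$-functor, as in Lemma \ref{lem:step}. Property (G1) holds because the stalks $G_x\subset F_x$ run through all pairs of nested lattices over $\Oo_{X,x}$.

We turn to (G2). Since $Z_1$ is a proper curve, $H^0(F)$ and $H^1(F)$ are finite-dimensional over $k$, and $H^2(F)=0$. An inclusion $G\subset F$ is injective on $H^0$. It is surjective on $H^1$, because $F/G$ has finite support. Any non-zero section can be excluded by shrinking one stalk, so $H^0(G)=0$ for all small $G$. The sheaf $M$ is flasque, so $\varinjlim H^1(F)=H^1(M)=0$, and therefore $H^1(F)=0$ for all large $F$. For such $G\subset F$ the sequence
\[
H^0(F)\hookrightarrow H^0(F/G)\twoheadrightarrow H^1(G)
\]
is exact. Tensoring with $A$ and taking formal limits gives an exact sequence
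\[
\fcolim_FA\otimes_kH^0(F)\ \hookrightarrow\ \Tate(\Sigma)U(M)\ \twoheadrightarrow\ \flim_GA\otimes_kH^1(G),
\]
which is natural in $M$. The outer terms are functors to $\Ind(P_f(A))$ and $\Pro(P_f(A))$. They are exact: given an exact sequence $F'\hookrightarrow F\twoheadrightarrow F''$ of global lattices, we have $H^1(s^{-1}F')=0$ and $H^0(sF'')=0$ for all sufficiently divisible $s$. The rings $A$ and $\Oo_1$ act on the whole sequence, so it is a sequence of $B$-functors.

By Lemma \ref{lem:sigma}(a) and (b), $\sigma(\Tate(\Sigma)U)$ is a sum of two maps which factor through the $K$-groups of $\Ind(P_f(A))$ and $\Pro(P_f(A))$. It vanishes by (K3).
\end{proof}

\subsection{Reciprocity around a point}

Suppose that $i>0$. Let $(R,\mf)$ be the local ring $\Oo_{i-1}$, and let $\pp$ be the prime of $Z_{i+1}$, so that $\dim R/\pp=2$. The $Z$ correspond to the primes $\qq$ with $\pp\subsetneq\qq\subsetneq\mf$, and $\qq$ will always denote such a prime.

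Let $\E$ be the category of finitely generated $R$-modules which are supported in $V(\pp)\setminus\{\pp\}$ and have no $\mf$-torsion. Call a lattice $F$ in $M\in\fl(R_\pp)$ \emph{good} if $M/F$ has no $\mf$-torsion.

\begin{lemma}\label{lem:good}
These good lattices satisfy the hypotheses of Lemma \ref{lem:tau}.
\end{lemma}

\begin{proof}
Condition (a) holds because $s$ is an automorphism of $M$, and (b) because $F/G\subset M/G$.

For (c), suppose first that $M'$ and $M''$ have good lattices $F'$ and $F''$. Choose a finitely generated submodule $F_1\subset M$ with image $F''$, and rescale $F'$ so that it contains $F_1\cap M'$. Then $F=F_1+F'$ is an extension of $F''$ by $F'$. So $F$ is a lattice, and it is good because $M/F$ is an extension of $M''/F''$ by $M'/F'$.

By induction on the length, it remains to find a good lattice in the fraction field of $R/\pp$. Take the normalization $\widetilde R$ of $R/\pp$. Since $R/\pp$ is a two-dimensional local ring of a variety, $\widetilde R$ is finite over $R$, and its primes above $\mf$ have height two. If $\mf y\subset\widetilde R$, then $y$ lies in the localization of $\widetilde R$ at every prime of height one. Hence $y\in\widetilde R$, by normality.
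\end{proof}

For $N\in\E$, each $N_\qq$ has finite length over $R_\qq$, and almost all of them are zero. Since $\dim R/\qq=1$, we have the objects $\tau(N_\qq)\in\elTate(\fl(R))$.

\begin{lemma}\label{lem:local}
There are exact $R$-linear functors $P\colon\E\to\Pro^a(\fl(R))$ and $I\colon\E\to\Ind^a(\fl(R))$, and an exact sequence, natural in $N$,
\[
P(N)\ \hookrightarrow\ \bigoplus_\qq\tau(N_\qq)\ \twoheadrightarrow\ I(N).
\]
\end{lemma}

\begin{proof}
The map $N\to N^\sharp=\bigoplus_\qq N_\qq$ is an isomorphism away from $\mf$. It is injective, as $N$ has no $\mf$-torsion. Let $\Lambda$ consist of the finitely generated submodules of $N^\sharp$ which agree with $N^\sharp$ away from $\mf$. Choose $u\in\mf$ outside the finitely many $\qq$ in the support of $N$. Then $u$ is invertible on $N^\sharp$.

For $F,G\in\Lambda$ the module $(F+G)/G$ has finite length, so $u^aF\subset G$ for large $a$. Hence every non-empty subfamily of $\Lambda$ which is stable under $u^{\pm1}$ is equivalent to $\Lambda$. The direct sums of lattices in the $N_\qq$ form one such subfamily, so $\tau(N^\sharp,\Lambda)=\bigoplus_\qq\tau(N_\qq)$. The required sequence is \eqref{eq:lattice} for the family $\Lambda$ and $F_0=N$; it does not depend on $u$. The modules $u^aN$ form another such subfamily, so its outer terms are
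\[
P(N)=\flim_aN/u^aN,\qquad I(N)=\fcolim_au^{-a}N/N .
\]
One $u$ serves for any finite set of objects of $\E$. A map $N\to N_1$ then takes $u^aN$ into $u^aN_1$ for all $a\in\mathbb{Z}$, which gives naturality. A short exact sequence in $\E$ stays exact modulo $u^a$, because $u$ is injective on its last term. So $P$ and $I$ are exact.
\end{proof}

\begin{proposition}\label{prop:parshin}
A global functor exists if $i>0$.
\end{proposition}

\begin{proof}
Put $\C=\Tate^{i-1}(A)$, so that $\D=\Tate(\C)$. The $B_{i-1}$-functor $T=T_{i-1}^{\xi_Z}\colon\fl(R)\to\C$ is independent of $Z$. If $Z$ corresponds to $\qq$, then $T_{i+1}^{\xi_Z}=(T_\qq)_\pp$. Consider the $B_{i-1}$-functor
\[
W\colon\E\to\textstyle\bigoplus_\qq\D,\qquad W(N)=\big(T_\qq(N_\qq)\big)_\qq .
\]
Since $B=B_{i-1}\langle\pp\rangle$, Lemmas \ref{lem:good} and \ref{lem:step} give a $B$-functor $U=W_\pp$.

The projection of $U(M)$ at $\qq$ is $\fcolim_F\flim_GT_\qq(F_\qq/G_\qq)$, taken over the good lattices in $M$. Their localizations are stable under $s^{\pm1}$ for $s\in R\setminus\pp$. By \eqref{eq:scale}, they are thus equivalent to the family of all lattices over $R_\qq$. So the projection is $(T_\qq)_\pp(M)$. This identification is natural in $M$ and commutes with $B_{i-1}$, hence with $B$. This proves (G1).

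Applying $\Tate(T)$ to Lemma \ref{lem:local} gives an exact sequence of $B_{i-1}$-functors
\[
\iota'W'\hookrightarrow\Sigma W\twoheadrightarrow\iota''W'' ,
\]
where $W'=\Pro(T)\circ P$ and $W''=\Ind(T)\circ I$, and $\iota',\iota''$ are the inclusions of $\Pro(\C)$ and $\Ind(\C)$ in $\D$. By Lemma \ref{lem:step} we obtain an exact sequence of $B$-functors
\[
\Tate(\iota')W'_\pp\hookrightarrow\Tate(\Sigma)U\twoheadrightarrow\Tate(\iota'')W''_\pp .
\]
Now Lemma \ref{lem:sigma}(a) and (b), together with (K4), give
\[
\Index\circ\,\sigma(\Tate(\Sigma)U)=\iota'_*\circ\Index\circ\,\sigma(W'_\pp)+\iota''_*\circ\Index\circ\,\sigma(W''_\pp).
\]
The maps $\iota'_*$ and $\iota''_*$ are zero by (K3). This proves (G2).
\end{proof}

\subsection{Proof of the reciprocity law}\label{sub:proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:intro}]
Let $U$ be the global functor of Proposition \ref{prop:weil} or \ref{prop:parshin}. By (K2), the class
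\[
\beta=\Index\big(\sigma(U)(\alpha)\big)\in K_{m-n+i}\big(\textstyle\bigoplus_Z\D\big)
\]
is a family of classes $\beta_Z\in K_{m-n+i}(\D)$, almost all of which are zero. Apply Lemma \ref{lem:sigma}(a) and (K4) to the functors $\pr_Z$ and $\Sigma$. Together with (G1), Lemma \ref{lem:sigma}(d) and (G2), this gives
\[
\beta_Z=\Index\big(\sigma(T_{i+1}^{\xi_Z})(\alpha_Z)\big),\qquad\sum_Z\beta_Z=\Sigma_*\beta=0 .
\]
By \eqref{eq:any} we have $\Index^i(\beta_Z)=\sigma_{\xi_Z}(\alpha_Z)$, which proves Theorem \ref{thm:main}. For Theorem \ref{thm:intro}, take $\alpha=\{f_0,\dots,f_n\}$ and apply $\det\colon K_1(A)\to A^\times$.
\end{proof}

\appendix

\section{Comparison with boundary maps}\label{app}

On iterated Laurent series the symbol can also be defined by boundary maps, as in \cite{GO}. We include a direct comparison; see \cite{OZ2} for $n\le2$, and \cite{BGWRel} for an analogue with coherent sheaves. For a ring $L$ let
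\[
\delta\colon K_m(L((t)))\longrightarrow K_{m-1}(L[[t]]\text{ on }(t))\xrightarrow{\ \pi_*\ }K_{m-1}(L)
\]
be the boundary map of the localization sequence \cite[Theorem 7.4]{TT}, followed by restriction of scalars. The next statement is the formula of \cite[Theorem 1.2]{BGW}, with the supports pushed forward at each step.

\begin{proposition}
For the coordinate flag $\xi$ of Example \ref{ex:std}, we have $\sigma_\xi=\delta^n$.
\end{proposition}

\begin{proof}
Let $\theta\colon P_f(L((t)))\to\Tate(P_f(L))$ send $L((t))$ to $\fcolim_a\flim_bt^{-a}L[[t]]/t^bL[[t]]$. Write $V_n$ for the functor $V_{T_0^\xi}$ in dimension $n$. Computing with lattices that are direct sums over the powers of $t_n$ shows that $V_n=\Tate(V_{n-1})\circ\theta$, where $L=A((t_1))\cdots((t_{n-1}))$ and $t=t_n$. By (K4) and induction, it suffices to show that $\Index\circ\,\theta_*=\delta$ for every ring $L$.

Put $\C=P_f(L)$, and define $\rho\colon P_f(L[[t]])\to\Ind^a(\C)$ by $\rho(Q)=\fcolim_at^{-a}Q/Q$. By the definition of $q$, the object $\rho(Q)$ represents $q\theta(Q[t^{-1}])$. Passing to idempotent complete bounded derived $\infty$-categories, we get a map of localization sequences
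\[
\begin{CD}
\Perf_{(t)}(L[[t]]) @>>> \Perf(L[[t]]) @>>> \Perf(L((t)))\\
@VVV @VV{\rho}V @VV{q\theta}V\\
\Perf(L) @>>> D^b(\Ind^a(\C)) @>>> D^b(\Ind^a(\C)/\C).
\end{CD}
\]
To identify the left arrow, evaluate the formal colimits in $L$-modules, which does not change $\Perf(L)$. Then $\rho(Q)$ becomes the cone of $Q\to Q[t^{-1}]$. For a complex $Q$ supported on $(t)$ this cone is $Q[1]$. So the left arrow is $\pi_*[1]$, which induces $-\pi_*$ on $K$-groups. Naturality of boundary maps gives $\partial q_*\theta_*=-\delta$, and the claim follows from $\Index=-\partial q_*$.
\end{proof}

\begin{thebibliography}{BGW21}

\bibitem[ADK89]{ADK} E. Arbarello, C. De Concini and V. G. Kac, \emph{The infinite wedge representation and the reciprocity law for algebraic curves}, Proc. Sympos. Pure Math. \textbf{49}, Part 1, Amer. Math. Soc., 1989, 171--190.

\bibitem[APR04]{AP} G. W. Anderson and F. Pablos Romo, \emph{Simple proofs of classical explicit reciprocity laws on curves using determinant groupoids over an Artinian local ring}, Comm. Algebra \textbf{32} (2004), 79--102.

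\bibitem[BBE02]{BBE} A. Beilinson, S. Bloch and H. Esnault, \emph{$\epsilon$-factors for Gauss--Manin determinants}, Mosc. Math. J. \textbf{2} (2002), 477--532.

\bibitem[Bei80]{Bei} A. Beilinson, \emph{Residues and ad\`eles}, Funktsional. Anal. i Prilozhen. \textbf{14} (1980), no. 1, 44--45.

\bibitem[BGW16]{BGWTate} O. Braunling, M. Groechenig and J. Wolfson, \emph{Tate objects in exact categories}, Mosc. Math. J. \textbf{16} (2016), 433--504.

\bibitem[BGW17]{BGWRel} \bysame, \emph{Relative Tate objects and boundary maps in the $K$-theory of coherent sheaves}, Homology Homotopy Appl. \textbf{19} (2017); arXiv:1511.05941.

\bibitem[BGW18]{BGWIndex} \bysame, \emph{The index map in algebraic $K$-theory}, Selecta Math. \textbf{24} (2018); arXiv:1410.1466.

\bibitem[BGW21]{BGW} \bysame, \emph{A generalized Contou-Carr\`ere symbol and its reciprocity laws in higher dimensions}, Trans. Amer. Math. Soc. Ser. B \textbf{8} (2021), 679--753; arXiv:1410.3451.

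\bibitem[CC94]{CC} C. Contou-Carr\`ere, \emph{Jacobienne locale, groupe de bivecteurs de Witt universel, et symbole mod\'er\'e}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{318} (1994), 743--746.

\bibitem[Cla17]{Clausen} D. Clausen, \emph{A K-theoretic approach to Artin maps}, arXiv:1703.07842.

\bibitem[GO15]{GO} S. Gorchinskiy and D. Osipov, \emph{A higher-dimensional Contou-Carr\`ere symbol: local theory}, Sb. Math. \textbf{206} (2015); arXiv:1505.03829.

\bibitem[Kat86]{Kato} K. Kato, \emph{Milnor $K$-theory and the Chow group of zero cycles}, Contemp. Math. \textbf{55}, Part I, Amer. Math. Soc., 1986, 241--253.

\bibitem[MYD17]{MY} E. Musicantov and A. Yom Din, \emph{Reciprocity laws and $K$-theory}, Ann. K-Theory \textbf{2} (2017), 27--46.

\bibitem[OZ11]{OZ1} D. Osipov and X. Zhu, \emph{A categorical proof of the Parshin reciprocity laws on algebraic surfaces}, Algebra Number Theory \textbf{5} (2011), 289--337.

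\bibitem[OZ16]{OZ2} \bysame, \emph{The two-dimensional Contou-Carr\`ere symbol and reciprocity laws}, J. Algebraic Geom. \textbf{25} (2016), 703--774.

\bibitem[Qui73]{Quillen} D. Quillen, \emph{Higher algebraic $K$-theory: I}, Lecture Notes in Math. \textbf{341}, Springer, 1973, 85--147.

\bibitem[Sai15]{Saito} S. Saito, \emph{On Previdi's delooping conjecture for $K$-theory}, Algebra Number Theory \textbf{9} (2015), 1--11.

\bibitem[Sch04]{Sch1} M. Schlichting, \emph{Delooping the $K$-theory of exact categories}, Topology \textbf{43} (2004), 1089--1103.

\bibitem[Sch06]{Sch2} \bysame, \emph{Negative $K$-theory of derived categories}, Math. Z. \textbf{253} (2006), 97--134.

\bibitem[Tat68]{Tate} J. Tate, \emph{Residues of differentials on curves}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{1} (1968), 149--159.

\bibitem[TT90]{TT} R. W. Thomason and T. Trobaugh, \emph{Higher algebraic $K$-theory of schemes and of derived categories}, The Grothendieck Festschrift, Vol. III, Birkh\"auser, 1990, 247--435.

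\end{thebibliography}

\end{document}
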